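# Casimir Sign Reversal without Rotons from Dipolar Bogoliubov Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature Casimir energy of a three-dimensional Bose fluid with the full anisotropic Bogoliubov spectrum. For contact and dipolar interactions it reduces exactly to a single integral, at every separation and polarization angle. When the plate normal $z$ is a principal axis, three sound velocities decide the sign of the force. It is attractive at all separations if $2c_z^2\ge c_x^2+c_y^2$. Otherwise it reverses exactly once, at a stable equilibrium. We then add a soft-core interaction. The $L^{-3}+L^{-5}$ law of Canfora, Pais and Rosa is recovered as the isotropic case, and is replaced by a resummed formula with an error bound that stays uniform at weak coupling. This proves that the dipolar reversal survives a finite interaction range, with no roton in the spectrum. Near the phonon instability the force takes a universal form, and the equilibrium moves far beyond the healing length.

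## 1. Introduction

The force between two boundaries immersed in a fluctuating medium is set by the modes they confine [1,2]. In a Bose condensate at zero temperature, phonons give an attractive energy proportional to $L^{-3}$ [3]. For contact interactions the full Bogoliubov dispersion has also been treated [4–6].

Canfora, Pais and Rosa [7] recently added an isotropic soft-core interaction of dimensionless strength $\Lambda$. Their main result is the two-term expansion in $L^{-3}$ and $L^{-5}$. As they point out, it is not uniform in the coupling and does not reliably locate a zero. They found sign changes numerically, at $\Lambda\simeq941$ and $1072$, close to the roton instability at $\Lambda_c\simeq1091$. They left open whether a reversal occurs with the anisotropic dipole–dipole interaction that motivated their model.

Fluctuation energies of confined dipolar gases have been studied near the two-dimensional limit [8,9]. The closest work is that of Zin *et al.* [9], who evaluate the Lee–Huang–Yang energy of a periodic slab with a truncated dipolar kernel, numerically and in a thin-slab expansion, in order to describe droplets. Repulsive *thermal* Casimir forces are known for lattice Bose gases with quartic dispersion [10]. We know of no earlier exact formula or sign criterion for the zero-temperature dipolar Casimir force.

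In this Letter we obtain both for the homogeneous fluid, and we control the finite-range corrections. The theorems concern the Bogoliubov zero-point energy, with the mode quantization and regulator of Ref. [7]. Their proofs are in the Supplemental Material.

The bosons have mass $m$ and density $\rho$. They are polarized along $\hat{\mathbf n}$, at an angle $\theta$ to the plate normal $\hat{\mathbf z}$, and interact through

$$
\widetilde V(\mathbf q)=g\left[1+\epsilon_{dd}\left(3(\hat{\mathbf q}\cdot\hat{\mathbf n})^2-1\right)\right]+4\pi V_0R_c^3\,\frac{j_1(qR_c)}{qR_c}. \tag{1}
$$

The first term is the contact plus dipolar pseudopotential [11]. The second is a soft core of height $V_0\ge0$ and radius $R_c$. Following Ref. [7], put

$$
\mathbf k=\mathbf qR_c,\quad \ell=\frac L{R_c},\quad \mathcal E_0=\frac{\hbar^2}{2mR_c^2},\quad B=\frac{2g\rho}{\mathcal E_0},\quad \Lambda=\frac{16\pi m\rho V_0R_c^5}{\hbar^2}.
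$$

The spectrum is $\hbar\omega=\mathcal E_0\Omega$, with

$$
\Omega^2=k^4+\mathbf k\cdot M\mathbf k+\Lambda\left[kj_1(k)-\tfrac13k^2\right], \tag{2}
$$

$$
M=a\,\mathbb 1+b\,\hat{\mathbf n}\hat{\mathbf n}^{T},\qquad a=B(1-\epsilon_{dd})+\tfrac13\Lambda,\qquad b=3B\epsilon_{dd}. \tag{3}
$$

More generally, we allow any real positive-definite matrix $M$. Its eigenvalues are $M_i=(2mc_iR_c/\hbar)^2$, where $c_i$ are the principal sound velocities. The smallest eigenvalue is denoted by $M_-$. We also use

$$
\Delta=\operatorname{tr}M-3M_{zz},\qquad A_*=1-\Lambda/30 .
$$

For Eq. (3), $\Delta=b(1-3\cos^2\theta)$. When $\Lambda=0$, $R_c$ is an arbitrary unit of length.

## 2. Regularized energy

In units of $\mathcal E_0/R_c^2$, the Casimir energy per unit area is

$$
\mathcal E(\ell)=\lim_{\delta\to0^+}\frac14\Big[\sum_{n\in\mathbb Z}-\int_{-\infty}^{\infty}dn\Big]\int\frac{d^2k_\parallel}{(2\pi)^2}\,\Omega(\mathbf k)\,e^{-\delta k^2},\qquad k_z=\frac{n\pi}{\ell}. \tag{4}
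$$

The force per unit area, $\mathcal F=-\partial_\ell\mathcal E$, is repulsive when positive.

We call the geometry *mirror symmetric* if $\hat{\mathbf z}$ is an eigenvector of $M$. Equation (4) then describes standing waves. For every orientation it also gives the energy with periodic boundary conditions, $\mathcal E_P(\ell)=2\mathcal E(\ell/2)$. Statements about tilted dipoles are meant in this periodic sense. Equation (4) includes the interaction of each dipole with its own images, as mirror plates require (Sec. SI).

The anisotropy can be removed exactly, because at $\Lambda=0$ the level surfaces of $\Omega+k^2$ are ellipsoids. For $\mu\ge0$ define

$$
D(\mu)=\det(M+\mu),\qquad R(\mu)=\left[(M+\mu)^{-1}\right]_{zz},\qquad h(\mu)=\tfrac12D^{-1/2}R^{-3/2}.
$$

An effective isotropic dispersion $W(p)$ is then given parametrically by

$$
p=\frac\mu2\sqrt{R(\mu)},\qquad W=\int_0^\mu h(\mu')\,d\mu'. \tag{5}
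$$

**Theorem 1 (exact energy).** *Let $\Lambda=0$ and $M>0$. Then $W$ continues analytically to the quadrant $\operatorname{Re}p>0$, $\operatorname{Im}p>0$. With $w(\kappa)=\operatorname{Im}W(i\kappa+0)$, for all $\ell>0$,*

$$
\mathcal E=\frac1{4\pi^2}\int_0^\infty\kappa\,w(\kappa)\ln\left(1-e^{-2\kappa\ell}\right)d\kappa,\qquad
\mathcal F=-\frac1{2\pi^2}\int_0^\infty\frac{\kappa^2w(\kappa)}{e^{2\kappa\ell}-1}\,d\kappa . \tag{6}
$$

*Moreover, $w(\kappa)=-\pi\Delta/4$ for all sufficiently large $\kappa$.*

For dipoles $w$ is explicit; see Eqs. (S9), (S12) and (S13). For the contact gas, $w=\kappa\sqrt{B-\kappa^2}$ when $\kappa^2<B$ and $w=0$ otherwise. This is the case studied in Ref. [4].

At short distance, Eq. (6) gives

$$
\mathcal E=\frac{\zeta(3)\Delta}{64\pi\ell^2}+O(|\ln\ell|),\qquad \mathcal F=\frac{\zeta(3)\Delta}{32\pi\ell^3}+O(\ell^{-1}). \tag{7}
$$

At long distance it gives the complete asymptotic series

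$$
\mathcal E\sim-\frac1{4\pi^2}\sum_{j\ge0}(-1)^j\frac{(2j+2)!\,\zeta(2j+4)}{(2\ell)^{2j+3}}\,W_{2j+1},\qquad
W_n=\frac{2^{n-1}}{n!}\,\partial_\mu^{\,n-1}\!\left[D^{-1/2}R^{-(n+3)/2}\right]_{\mu=0}. \tag{8}
$$

In a mirror-symmetric geometry, with $t_i=M_z/M_i$, the first two coefficients are

$$
W_1=\frac{M_z^{3/2}}{\sqrt{M_xM_y}},\qquad
W_3=\frac{W_1}{6M_z}\left[15-10(t_x+t_y)+3t_x^2+2t_xt_y+3t_y^2\right]. \tag{9}
$$

We now restore the soft core. Denote the exact energy (6) by $\mathcal E^{(0)}(\ell;M)$, and for $\Lambda<30$ set

$$
\mathcal E_*(\ell)=\sqrt{A_*}\;\mathcal E^{(0)}(\ell;M/A_*),\qquad \mathcal F_*=-\partial_\ell\mathcal E_* .
$$

**Theorem 2 (finite range).**

*(a) Fix $M>0$ and $\Lambda\ge0$ such that $\Omega^2>0$ for $\mathbf k\ne0$. Then*

$$
\mathcal E(\ell)=-\frac{\pi^2W_1}{1440\,\ell^3}+\frac{\pi^4A_*W_3}{5040\,\ell^5}+O(\ell^{-7}). \tag{10}
$$

*(b) Fix $\Lambda_0<30$ and $K\ge1$. Let $0\le\Lambda\le\Lambda_0$ and $0<M\le K$. Suppose that some unit vector $\mathbf e$ satisfies $|M\mathbf e|\le KM_-$ and $|e_z|\ge1/K$. Then, for $\ell\ge1$ and $j=0,1,2$,*

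$$
\left|\partial_\ell^{\,j}(\mathcal E-\mathcal E_*)\right|\le\frac{C\,\Lambda}{\ell^{6+j}\sqrt{1+M_-\ell^2}}, \tag{11}
$$

*where $C$ depends only on $\Lambda_0$ and $K$.*

Without dipoles, $W_1=\sqrt{B+\Lambda/3}$ and $W_3=1/(2W_1)$, so Eq. (10) reduces to the main result of Ref. [7]. Part (b) remains valid as $M_-\to0$, where the remainder in Eq. (10) is uncontrolled. Its hypothesis on $\mathbf e$ holds at any fixed anisotropy. For dipoles with $b>0$ and fixed $0<\theta\le\pi/2$, it holds all the way to the instability at $a=0$.

## 3. Dipolar crossover and sign reversal

Our main result classifies every standing-wave geometry at $\Lambda=0$.

**Theorem 3 (sign criterion).** *Let $\Lambda=0$ and let the geometry be mirror symmetric.*

*(a) If $2c_z^2\ge c_x^2+c_y^2$, then $\mathcal E<0$ and $\mathcal F<0$ for all $\ell>0$.*

*(b) If $2c_z^2<c_x^2+c_y^2$, then $\mathcal F$ has exactly one zero $\ell_*$, and this zero is simple. The force is repulsive for $\ell<\ell_*$ and attractive for $\ell>\ell_*$. The energy has its global minimum at $\ell_*$ and changes sign exactly once.*

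Thus for every $0<\epsilon_{dd}<1$, dipoles parallel to the plates produce a stable Casimir equilibrium, while perpendicular dipoles always give attraction. For $-\tfrac12<\epsilon_{dd}<0$ the two orientations exchange roles. In all these cases $\widetilde V>0$, so the uniform condensate minimizes the mean-field energy.

In an atomic gas the ratio $\eta$ of $R_c$ to the healing length is small. Theorem 2(b) then carries the criterion over to the finite-range spectrum.

**Corollary.** *Let $M=\eta^2\widehat M$, with $\widehat M>0$ fixed and mirror symmetric, and let $0\le\Lambda\le K\eta^2$. For sufficiently small $\eta$ the following hold.*

*(a) If $\Delta\ne0$, there is an $\ell_0$ independent of $\eta$ such that on $\ell\ge\ell_0$ the force has no zero when $\Delta<0$ and exactly one zero when $\Delta>0$. That zero agrees with the zero of $\mathcal F_*$ up to a relative error $O(\eta^4)$.*

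*(b) If $\Delta=0$ and $x_0>0$ is fixed, the force is attractive for all $\ell\ge x_0/\eta$.*

For the pure soft core, $\eta^2=\Lambda/3$, and the two-term force vanishes at $\eta\ell\simeq\pi\sqrt{5/21}$. Part (b) proves that the full force has no zero on this scale, in agreement with the numerical observation of Ref. [7].

The repulsion in Eq. (7) is an image effect of first order in the interaction. Close to the phonon instability, repulsion extends into the collective regime and acquires a universal form.

**Theorem 4 (universal crossover).** *In Eq. (3), fix $b>0$, $0\le\Lambda<30$ and $0<\theta\le\pi/2$. Put $x=\ell\sin\theta\,\sqrt{a/A_*}$. As $a\to0^+$,*

$$
\frac{A_*^2\sqrt b}{a^3}\,\mathcal F\;\longrightarrow\; f(x)=-\frac{\pi^2}{480x^4}+\frac{\pi^4}{756x^6}+\frac1{6\pi^2}\int_1^\infty\frac{t^2(4t^2-1)\sqrt{t^2-1}}{e^{2xt}-1}\,dt . \tag{12}
$$

*The convergence holds together with the first derivative, uniformly on compact subsets of $x>0$. The function $f$ has exactly one zero $x_*$, it is simple, and $5/2<x_*<3$. For small $a$ the full force therefore has a stable zero at*

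$$
L_*=\big(x_*+o(1)\big)\,\frac{\hbar\sqrt{1-\Lambda/30}}{2mc_\perp\sin\theta}, \tag{13}
$$

*where $c_\perp$ is the sound velocity perpendicular to the dipoles.*

For $\Lambda<30$ the dispersion increases along every ray, by Eq. (S5) below. None of these reversals involves a roton. At $\Lambda=0$, $L_*$ exceeds the contact healing length by a factor of order $(1-\epsilon_{dd})^{-1/2}$.

Theorem 4 also shows that Theorem 3 needs mirror symmetry. Take $\Lambda=0$, small $a$ and $0<\theta<\arccos(1/\sqrt3)$. The force is attractive at short distance by Eq. (7), repulsive just below $L_*$, and attractive beyond it. It therefore reverses at least twice.

## 4. Nanomechanical signature

For a plate of area $S$ on a resonator of effective mass $m_{\rm eff}$, the squared resonance frequency shifts by

$$
\delta(\omega_r^2)=\frac{S\mathcal E_0}{m_{\rm eff}R_c^4}\,\mathcal E''(\ell). \tag{14}
$$

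In case (a) of Theorem 3 one has $w\ge0$, so Eq. (6) makes this shift negative at every gap. In case (b) it is positive near $\ell_*$. An upward shift thus identifies the reversing regime.

For $m=2.7\times10^{-25}$ kg, $c_\perp=0.5$ mm/s, $\Lambda\ll30$ and in-plane dipoles, the leading term of Eq. (13) is about $1\,\mu$m. The pressure scale there is at most of order $10^{-15}$ Pa, far below the electromagnetic Casimir pressure between metallic plates. We do not claim that present resonators can resolve it.

## 5. Conclusions

The zero-point Casimir energy of a homogeneous dipolar condensate is exactly solvable. For standing waves, an inequality between sound velocities decides whether the force reverses, and the reversal is unique and stable. A soft core changes the result by a uniformly bounded correction. For the homogeneous phase, this answers the question raised in Ref. [7]: dipolar interactions do produce a sign reversal, and roton softening is not needed.

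The results are at Bogoliubov order, with idealized walls that leave the condensate uniform. Hard walls deform the condensate and add a mean-field force [12]. That problem and the supersolid phase are not treated here.

---

# Supplemental Material

## SI. Modes and image interactions

This section explains the physical content of Eq. (4). The proofs do not depend on it.

Consider magnetic moments $\mathfrak m\,\hat{\mathbf x}$ between superconducting plates, with Neumann conditions on the condensate. The magnetostatic potential obeys $\nabla^2\phi=\mathfrak m\,\partial_x\delta\rho$, with $\partial_z\phi=0$ on the plates. For $\delta\rho\propto\cos(n\pi z/L)\,e^{i\mathbf q_\parallel\cdot\mathbf r}$, the field is $-\partial_x\phi=-\mathfrak m\,(q_x^2/q^2)\,\delta\rho$, as in the bulk. The standing waves therefore diagonalize the dipolar interaction. The same holds for perpendicular electric dipoles between grounded conductors. The soft core is reflected in the same way, as is implicit in Ref. [7].

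The pair interaction gives the Bogoliubov energy $\frac12\sum(\hbar\omega-\hbar^2q^2/2m-\rho\widetilde V)$. Each dipole also interacts with its own images (see, e.g., Ref. [13]). At the same order this adds $\frac12\rho\sum\widetilde V$, up to bulk and single-plate terms. The kinetic term is a polynomial and has no Casimir part. What remains is $\frac12\sum\hbar\omega$, which is Eq. (4).

As a check, for in-plane dipoles the self-image energy per unit area is

$$
\rho L\sum_{n\ge1}\frac{3g\epsilon_{dd}}{4\pi(2nL)^3}=\frac{3\zeta(3)g\rho\,\epsilon_{dd}}{32\pi L^2},
$$

which is the leading term of Eq. (7). This term matters for the sign of the force. Dropping it while keeping the images of all the other atoms would leave an uncompensated $L^{-2}$ tail at large $L$.

## SII. Poisson resummation and removal of the regulator

Write $Q=\mathbf k\cdot M\mathbf k$, and let

$$
G(\mathbf r)=\int\frac{d^3k}{(2\pi)^3}\,\Omega(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r}
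$$

as a tempered distribution. We use two estimates of standard type [14].

**Lemma 1.** *(i) Call a smooth function $\sigma$ a symbol if $|\partial^\alpha\sigma|\le C_\alpha(1+k)^{s-|\alpha|}$ for some $s$. Its transform is smooth for $\mathbf r\neq0$ and decays faster than any power, as do its derivatives, with bounds linear in the $C_\alpha$. If symbols with common constants converge pointwise with all derivatives, their transforms converge locally uniformly for $\mathbf r\ne0$.*

*(ii) Let $\sigma$ be compactly supported and smooth for $\mathbf k\neq0$. Suppose that for some $s\ge0$, some unit vector $\mathbf e$ and all $\nu\ge0$,*

$$
|(\mathbf e\cdot\nabla)^\nu\sigma|\le C_\nu k^{s-\nu}(M_-+k^2)^{-1/2}.
$$

*Then for $|\mathbf e\cdot\mathbf r|\ge r/K$ its transform is bounded by $Cr^{-s-2}(1+M_-r^2)^{-1/2}$. The constant $C$ is linear in the $C_\nu$ and otherwise depends only on $s$ and $K$.*

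*Proof.* (i) For every $\beta$, the function $\partial^\alpha(\mathbf k^\beta\sigma)$ is integrable once $|\alpha|$ is large. Integration by parts and dominated convergence give the claims.

(ii) Split $\sigma$ smoothly into dyadic shells $k\sim\lambda$. Integrating by parts $\nu$ times along $\mathbf e$ bounds the contribution of one shell by

$$
C\lambda^{s+3}(M_-+\lambda^2)^{-1/2}\min\{1,(\lambda r)^{-\nu}\}.
$$

Take $\nu>s+3$. These bounds decrease geometrically on both sides of $\lambda=1/r$, so their sum is at most a constant times the value there. ∎

Let $k_0^2=\max(\Lambda,30)$. Let $\chi$ be a smooth cutoff equal to $1$ for $k\le k_0$ and to $0$ for $k\ge2k_0$. At fixed stable couplings, Lemma 1(ii) with $s=1$ and $\mathbf e=\hat{\mathbf r}$ shows that the transform of $\chi\Omega$ is $O(r^{-4})$.

For $k\ge k_0$, put $U=\Lambda kj_1(k)$ and $\Omega_1^2=k^4+Q-\Lambda k^2/3$. Both $\Omega_1^2$ and $\Omega^2=\Omega_1^2+U$ are at least $k^4/3$ there, and

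$$
\Omega=\Omega_1+\frac{\Lambda k^2}{2\Omega_1}\,\frac{j_1(k)}k-\frac{U^2}{2\Omega_1(\Omega+\Omega_1)^2}. \tag{S1}
$$

After multiplication by $1-\chi$, the three terms behave as follows.

- The first is a symbol.
- The second is $\Lambda$ times a symbol times the transform of the unit ball. In position space it is a convolution with that ball, so it is smooth and rapidly decaying for $r\ge3/2$.
- The third is $O(\Lambda^2k^{-6})$ together with all its derivatives, because $U/\Lambda$ and its derivatives are bounded. Its transform decays rapidly, as do its first two derivatives.

Hence $G$ is $C^2$ and $O(r^{-4})$ for $r\ge3/2$. The regulator in Eq. (4) convolves $G$ with a narrow Gaussian. For $r\ge2$ the result converges to $G$ and is $O(r^{-4})$ uniformly in $\delta\le1$. Poisson summation and dominated convergence give

$$
\mathcal E(\ell)=\ell\sum_{n\ge1}G(2n\ell\,\hat{\mathbf z}) \tag{S2}
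$$

for $\ell\ge1$. If $\Lambda=0$, then $G$ is smooth for all $\mathbf r\ne0$, and Eq. (S2) holds for every $\ell>0$.

## SIII. Exact evaluation: proof of Theorem 1

**Reduction to an isotropic spectrum.** Let $\Phi=2(\Omega+k^2)$. For $\mu>0$, squaring the inequality $\Omega<\mu/2-k^2$ gives

$$
\Phi<\mu\iff\mathbf k\cdot(M+\mu)\mathbf k<\mu^2/4 .
$$

The right-hand inequality implies $k^2<\mu/4$, so the squaring is reversible.

The substitution $\mathbf k=R^{-1/2}(M+\mu)^{-1/2}\mathbf p$ maps this ellipsoid onto the ball $|\mathbf p|<p(\mu)$. Its Jacobian is $2h(\mu)$. It turns $k_z$ into the component of $\mathbf p$ along a unit vector. Therefore

$$
\int_{\Phi<\mu}\frac{d^3k}{(2\pi)^3}\,e^{ik_zr}=\frac{h(\mu)}{\pi^2r}\int_0^{p(\mu)}p\sin(pr)\,dp .
$$

As $\delta\to0$, $(1-e^{-\delta\Phi})/\delta$ tends to $\Phi$ locally uniformly, and it obeys uniform symbol bounds for $k\ge1$. By Lemma 1(i) its transform converges for $\mathbf r\ne0$, where polynomials in $\mathbf k$ do not contribute. Using $e^{-\delta\Phi}/\delta=\int_\Phi^\infty e^{-\delta\mu}d\mu$, we obtain

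$$
G(r\hat{\mathbf z})=-\lim_{\delta\to0}\frac1{2\pi^2r}\int_0^\infty dp\,p\sin(pr)\int_{\mu(p)}^\infty e^{-\delta\mu}h(\mu)\,d\mu .
$$

Here $p(\mu)$ is invertible because each function $\mu^2/(\mu+M_i)$ is increasing on $\mu>0$.

Subtract the constant $\int_0^\infty e^{-\delta\mu}h\,d\mu$ from the inner integral. This changes the distributional sine transform only at $r=0$. The inner integral then tends to $-W(p)$, with a polynomial bound. Thus, as distributions on $r>0$,

$$
G(r\hat{\mathbf z})=\frac1{2\pi^2r}\int_0^\infty p\,W(p)\sin(pr)\,dp . \tag{S3}
$$

**Analytic continuation.** Write $R=\sum_i\gamma_i/(\mu+M_i)$, summing over distinct eigenvalues with weights $\gamma_i>0$, where $\sum_i\gamma_i=1$. Then

$$
4p^2=\mu-M_{zz}+\sum_i\frac{\gamma_iM_i^2}{\mu+M_i}.
$$

Clearing denominators gives a monic polynomial equation in $\mu$. It has no real root when $\operatorname{Im}p^2>0$, so the number of roots in the upper half-plane is constant. For $4p^2=iT$ with $T\to\infty$, one root is close to $iT$. The others are close to $-M_i-i\gamma_iM_i^2/T$ and lie in the lower half-plane.

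There is therefore exactly one root $\mu(p)$ in the upper half-plane, and it is simple. It is analytic in the open quadrant. Being a root of a monic polynomial, it extends continuously to the boundary. For $p>0$ it is the positive root, since $dp^2/d\mu>0$ there.

Taking imaginary parts gives

$$
\operatorname{Im}4p^2=\Big(1-\sum_i\frac{\gamma_iM_i^2}{|\mu+M_i|^2}\Big)\operatorname{Im}\mu,
\qquad\text{hence}\qquad
\sum_i\frac{\gamma_iM_i^2}{|\mu+M_i|^2}\le1 \tag{S4}
$$

on the closed quadrant. The same type of domain appears in Biane's treatment of free convolution [15]. In particular, $\mu=4p^2+O(1)$.

Neither $D$ nor $R$ vanishes in the upper half-plane, so $W$ is analytic in the quadrant. On the imaginary $p$ axis away from $0$, $R=4p^2/\mu^2$ is finite and nonzero. There $h$ can be singular only at an eigenvalue absent from $R$. Such an eigenvalue has multiplicity at most two, so $W$ has at worst logarithmic boundary singularities.

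For large $|\mu|$, $h=\frac12-\Delta/(4\mu)+O(\mu^{-2})$ is a Laurent series with real coefficients. Hence $W=O(|p|^2)$. For large $\kappa$, Eq. (S4) shows that $\mu(i\kappa)$ is real and negative. Only the term $-\frac\Delta4\ln\mu$ in $W$ then has an imaginary part, and $w=-\pi\Delta/4$.

**Contour rotation.** Insert a factor $e^{-\varepsilon p}$ in Eq. (S3), write $\sin pr=\operatorname{Im}e^{ipr}$, rotate to $p=i\kappa$, and let $\varepsilon\to0$. This gives

$$
G(r\hat{\mathbf z})=-\frac1{2\pi^2r}\int_0^\infty\kappa\,w(\kappa)\,e^{-\kappa r}d\kappa .
$$

Substitution in Eq. (S2) gives Eq. (6). ∎

Equation (7) follows because $w+\pi\Delta/4$ is integrable and compactly supported. Near $p=0$, Lagrange inversion of Eq. (5) gives a convergent series $W=\sum_nW_np^n$ with the coefficients in Eq. (8). Watson's lemma applied to Eq. (6) then gives the expansion (8).

## SIV. Finite-range corrections: proof of Theorem 2

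Write $\Omega^2=Q+A_*k^4+\Lambda\tau$, where $\tau=kj_1(k)-k^2/3+k^4/30$. This is an entire function of $k^2$, and $\tau=O(k^6)$.

**Part (a).** Taylor expansion gives

$$
\Omega=Q^{1/2}+\tfrac12A_*k^4Q^{-1/2}+\varrho,\qquad |\partial^\alpha\varrho|\le C_\alpha k^{5-|\alpha|}\quad(k\le2k_0).
$$

By Lemma 1(ii), $\chi\varrho$ contributes $O(r^{-8})$ to $G$. The two homogeneous terms have transforms homogeneous of degrees $-4$ and $-6$. Multiplying these terms by $\chi$ changes their transforms by rapidly decaying functions. The contribution of $(1-\chi)\Omega$ also decays rapidly.

Equation (S2) therefore gives $\mathcal E=C_3\ell^{-3}+A_*C_5\ell^{-5}+O(\ell^{-7})$, where $C_3$ and $C_5$ depend only on $M$. Comparison with Eq. (8) at $\Lambda=0$ fixes them and proves Eq. (10).

**Part (b).** From $j_1(k)/k=\frac12\int_0^1(1-t^2)\cos(kt)\,dt$ and $\sin y\le y$ we get, along every ray,

$$
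\partial_k\big(\Omega^2/k^2\big)\ge2A_*k,\qquad\text{so that}\qquad \Omega^2\ge\Omega_*^2:=Q+A_*k^4\ge A_*k^2(M_-+k^2). \tag{S5}
$$

The Casimir energy of $\Omega_*$ is $\mathcal E_*$. Below, all constants depend only on $\Lambda_0$, $K$ and the order of differentiation.

Consider first $k\le2k_0$. The hypothesis on $\mathbf e$ gives $|\mathbf e\cdot\nabla Q|\le2KM_-k$ and $|(\mathbf e\cdot\nabla)^2Q|\le2KM_-$. The other terms of $\Omega^2$ are smooth and vanish to fourth order at the origin. With Eq. (S5), this yields

$$
|(\mathbf e\cdot\nabla)^\nu\Omega^2|\le C_\nu k^{-\nu}\Omega^2 .
$$

By the chain rule, the same relative bound holds for $\Omega$, $\Omega_*$ and $1/(\Omega+\Omega_*)$. Since $\Omega-\Omega_*=\Lambda\tau/(\Omega+\Omega_*)$,

$$
\left|(\mathbf e\cdot\nabla)^\nu\left[k_z^j\,\chi\,(\Omega-\Omega_*)\right]\right|\le C_\nu\Lambda\,k^{5+j-\nu}(M_-+k^2)^{-1/2}. \tag{S6}
$$

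Lemma 1(ii) applies with $s=5+j$.

For $k\ge k_0$, use Eq. (S1) together with

$$
\Omega_1-\Omega_*=\Lambda\,\frac{k^4/30-k^2/3}{\Omega_1+\Omega_*}.
$$

After multiplication by $1-\chi$, this is $\Lambda$ times a symbol with uniform constants. The transform of $(1-\chi)(\Omega-\Omega_*)$ and its first two derivatives are therefore $O(\Lambda r^{-\nu})$ for every $\nu$ and all $r\ge2$.

Adding the two parts, and writing $G_*$ for the transform of $\Omega_*$, we find

$$
\left|\partial_r^{\,j}(G-G_*)(r\hat{\mathbf z})\right|\le C\Lambda\,r^{-7-j}(1+M_-r^2)^{-1/2},\qquad r\ge2. \tag{S7}
$$

Inserting this in Eq. (S2) and differentiating term by term proves Eq. (11). ∎

## SV. Sign of the force: proof of Theorem 3 and the Corollary

The first step is a variation-diminishing argument of the classical kind [16].

**Lemma 2.** *Let $w$ be polynomially bounded, positive on $(0,\kappa_0)$ and nonpositive on $(\kappa_0,\infty)$. Then the force in Eq. (6) has at most one zero, and $\mathcal F'<0$ at that zero.*

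*Proof.* Let $T=(e^{2\kappa_0\ell}-1)/(e^{2\kappa\ell}-1)$. Since $y/(1-e^{-y})$ is strictly increasing, $\partial_\ell T$ has the sign of $\kappa_0-\kappa$. Hence

$$
\partial_\ell\left[(e^{2\kappa_0\ell}-1)\mathcal F\right]=-\frac1{2\pi^2}\int_0^\infty\kappa^2w\,\partial_\ell T\,d\kappa<0 .\qquad∎
$$

**The weight $w$.** By the scaling law

$$
\mathcal E^{(0)}(\ell;\lambda^2M)=\lambda^4\,\mathcal E^{(0)}(\lambda\ell;M), \tag{S8}
$$

we may take $M_z=1$. Let $d_1\ge d_2>-1$ be the numbers $M_x-1$ and $M_y-1$. Then $\Delta=d_1+d_2$, which has the sign of $c_x^2+c_y^2-2c_z^2$.

Put $v=1+\mu$ and $d=d_1\cos^2\varphi+d_2\sin^2\varphi$, and let $\langle\cdot\rangle$ denote the uniform average over $\varphi$. Then

$$
4p^2=\frac{(v-1)^2}v,\qquad 2h=\frac{v}{\sqrt{v+d_1}\sqrt{v+d_2}}=\Big\langle\frac v{v+d}\Big\rangle .
$$

Integration gives

$$
2w=\operatorname{Im}v-\big\langle d\,\arg(v+d)\big\rangle,\qquad
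v=\begin{cases}e^{i\psi},&\kappa=\sin(\psi/2),\ \ 0<\psi<\pi,\\[2pt]-\big(\kappa+\sqrt{\kappa^2-1}\big)^2+i0,&\kappa>1.\end{cases} \tag{S9}
$$

We call the two parts of this path the arc and the ray.

Define $N(y)=\langle d\,\Theta(y-d)\rangle$, where $\Theta$ is the step function. The function $N$ is nonpositive for $y\le0$, is nondecreasing for $y\ge0$, and tends to $\Delta/2$. Since $\arg(v+d)=\int_d^\infty\operatorname{Im}v\,|v+y|^{-2}dy$ on the arc,

$$
2w=\sin\psi\left[1-\int_{-1}^\infty\frac{N(y)\,dy}{1+2y\cos\psi+y^2}\right]\ \ \text{on the arc},\qquad 2w=-\pi N(|v|)\ \ \text{on the ray}. \tag{S10}
$$

**Part (a).** If $\Delta\le0$, then $N\le0$ everywhere. So $w>0$ on the arc and $w\ge0$ on the ray. Equation (6) gives $\mathcal E<0$ and $\mathcal F<0$.

**Part (b).** Let $\Delta>0$. Then $w\simeq W_1\kappa>0$ for small $\kappa$, and $w<0$ for large $\kappa$. We verify the hypothesis of Lemma 2 in two cases.

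*Case $d_2\ge0$.* Here $N\ge0$, and $N(y)=0$ for $y<0$. The bracket in Eq. (S10) is strictly decreasing in $\psi$, and $w\le0$ on the ray. The hypothesis holds.

*Case $d_2<0<d_1$.* On the arc, $dw/d\psi=\operatorname{Re}(vh)=|h|\cos\Psi$, where

$$
\Psi=2\psi-\tfrac12\arg(v+d_1)-\tfrac12\arg(v+d_2).
$$

Since $0<\arg(v+d_1)<\psi<\arg(v+d_2)<\pi$, we have

$$
\tfrac32\psi-\tfrac\pi2<\Psi<\tfrac32\psi .
$$

Thus $dw/d\psi$ has the sign of $\pi/2-\Psi$. It is positive for $\psi\le\pi/3$ and negative for $\psi\ge2\pi/3$.

At a zero of $dw/d\psi$ we have $\sin2\Psi=0$. Now $\sin2\Psi$ is a positive multiple of

$$
\operatorname{Im}\left[v^4(\bar v+d_1)(\bar v+d_2)\right]=\sin\psi\;P(\cos\psi),\qquad
P(c)=2c+\Delta(4c^2-1)+4d_1d_2\,c\,(2c^2-1). \tag{S11}
$$

The cubic $P$ has a negative leading coefficient, and $P(1/\sqrt2)=\sqrt2+\Delta>0$. One of its roots therefore exceeds $1/\sqrt2$, and at most two lie in $|c|<1/2$. The number of sign changes of $dw/d\psi$ is odd and at most two, so it is one.

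Hence $w$ first rises and then falls along the arc. It is continuous at $\kappa=1$, because $d_1\ne d_2$ and so $d$ has a continuous distribution. By Eq. (S10) it is nonincreasing on the ray. The hypothesis of Lemma 2 holds again.

By Eqs. (7) and (8), the force is positive at small $\ell$ and negative at large $\ell$. Lemma 2 shows that its zero is unique and simple. The energy decreases from $+\infty$ to its minimum at $\ell_*$ and then increases to $0$, so it vanishes exactly once. ∎

**Proof of the Corollary.** Let $\widehat{\mathcal F}$ be the force (6) for $\widehat M$. By Eq. (S8),

$$
\mathcal F_*=\eta^5A_*^{-2}\,\widehat{\mathcal F}(x),\qquad x=\eta\ell/\sqrt{A_*}.
$$

Suppose $\Delta\ne0$. Theorem 3 and the short- and long-distance limits of Eq. (6) give

$$
|\widehat{\mathcal F}(x)|\ge c\,x^{-3}(1+x^2)^{-1/2}
$$

outside a fixed small neighborhood of the zero, if there is one. Equation (11) with $\mathbf e=\hat{\mathbf z}$ then gives $|\mathcal F-\mathcal F_*|\le C\ell^{-4}|\mathcal F_*|$ in that region. The two forces therefore have the same sign there for $\ell\ge\ell_0$.

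Inside the neighborhood, Eq. (11) shows that $A_*^2\eta^{-5}\mathcal F-\widehat{\mathcal F}$ and its $x$ derivative are $O(\eta^4)$. The simple zero persists, remains unique, and moves by $O(\eta^4)$.

If $\Delta=0$, the same lower bound holds for $x\ge x_0$, and the relative error there is $O(\eta^4)$. ∎

## SVI. Near-instability scaling: proof of Theorem 4

Take first $\Lambda=0$. Put $u=\mu+a$ and $\beta=b\sin^2\theta$. Then $D=u^2(u+b)$ and $R=(u+\beta)/[u(u+b)]$, so

$$
h=\frac{\sqrt u\,(u+b)}{2(u+\beta)^{3/2}} .
$$

Thus $w=\operatorname{Im}H(u)$, where the primitive

$$
H(u)=\tfrac12\sqrt u\sqrt{u+\beta}+\big(b-\tfrac32\beta\big)\operatorname{arsinh}\sqrt{u/\beta}-(b-\beta)\frac{\sqrt u}{\sqrt{u+\beta}} \tag{S12}
$$

does not depend on $a$. By Eqs. (5) and (S4), the point $u(\kappa)$ satisfies

$$
(u-a)^2\frac{u+\beta}{u+b}=-4\kappa^2u,\qquad \operatorname{Im}u\ge0,\qquad \frac{a^2\sin^2\theta}{|u|^2}+\frac{(a+b)^2\cos^2\theta}{|u+b|^2}\le1 . \tag{S13}
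$$

For $\theta=\pi/2$, the terms with coefficient $b-\beta$ or $\cos^2\theta$ are absent, and $(u+\beta)/(u+b)=1$.

**A uniform bound.** The last condition in Eq. (S13) gives $|u+b|\ge b\cos\theta$. Therefore

$$
|u+\beta|\ge|u+b|-b\cos^2\theta\ge(1-\cos\theta)\,|u+b| .
$$

The first condition now gives $|u-a|^2\le C\kappa^2|u|$, and hence $|u|\le C(a+\kappa^2)$.

For $\theta<\pi/2$, the point $u$ also stays at a fixed distance from the singularity of $H$ at $-\beta$. For small $u$,

$$
H(u)=\frac{u^{3/2}}{3\sqrt b\,\sin^3\theta}\,\big(1+O(u)\big),
$$

and $H=O(|u|)$ at infinity. It follows that $|w|\le C(a+\kappa^2)^{3/2}$, with $C$ independent of $a$.

**The limit.** Put $\kappa=t\sqrt a\sin\theta$ and $v=u/a$, with $t$ fixed. As $a\to0$, $v$ stays bounded. By Eq. (S13), each of its limit points obeys

$$
(v-1)^2=-4t^2v,\qquad \operatorname{Im}v\ge0,\qquad |v|\ge1 .
$$

The only solution is the value of $v$ in Eq. (S9), with $t$ in place of $\kappa$. Hence

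$$
\frac{3\sqrt b\,\sin^3\theta}{a^{3/2}}\,w\;\longrightarrow\; w_0(t)=\operatorname{Im}v^{3/2}=3t-4t^3-(4t^2-1)\sqrt{t^2-1}\;\Theta(t-1).
$$

The uniform bound permits dominated convergence in Eq. (6) and in its derivative. We obtain

$$
\frac{\sqrt b}{a^3}\,\mathcal F\;\longrightarrow\;-\frac1{6\pi^2}\int_0^\infty\frac{t^2w_0(t)}{e^{2xt}-1}\,dt .
$$

Integrating the two polynomial terms gives the function $f$ in Eq. (12).

**The soft core.** For $0<\Lambda<30$, apply this result to $M/A_*$. It gives Eq. (12) with $\mathcal F_*$ in place of $\mathcal F$. In Theorem 2(b), choose $\mathbf e$ along the projection of $\hat{\mathbf z}$ onto the plane perpendicular to $\hat{\mathbf n}$. Then $M\mathbf e=a\mathbf e$ and $e_z=\sin\theta$. On compact sets of $x>0$, $\mathcal F-\mathcal F_*$ and its $x$ derivative are $O(a^{7/2})$, which is $o(a^3)$.

**The zero.** The function $w_0$ is positive for $t<\sqrt3/2$ and negative beyond. By Lemma 2, $f$ has at most one zero, and $f'<0$ there.

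The two power terms in Eq. (12) cancel at $x=\pi\sqrt{40/63}>5/2$. The integral is positive, so $f>0$ at that point.

At $x=3$ the two power terms sum to less than $-7.7\times10^{-5}$. For $t\ge1$ we have $(4t^2-1)\sqrt{t^2-1}<4t^3-3t$, because the squares of the two sides differ by $1$. The last term of $f(3)$ is therefore less than

$$
\frac1{6\pi^2(1-e^{-6})}\int_1^\infty(4t^5-3t^3)\,e^{-6t}\,dt=\frac{1949/1944}{6\pi^2(e^6-1)}<4.3\times10^{-5}.
$$

Thus $f(3)<0$, and $5/2<x_*<3$. Convergence with the first derivative gives a simple, stable zero of $\mathcal F$ at $x=x_*+o(1)$. Since $a=(2mc_\perp R_c/\hbar)^2$, this is Eq. (13). ∎

## References

1. H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).
2. E. M. Lifshitz, Sov. Phys. JETP **2**, 73 (1956).
3. A. Edery, *Casimir forces in Bose–Einstein condensates: finite size effects in three-dimensional rectangular cavities*, arXiv:hep-th/0510238.
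4. J. Schiefele and C. Henkel, *Casimir energy of a BEC: from moderate interactions to the ideal gas*, J. Phys. A **42**, 045401 (2009).
5. T. Ilg, J. Kumlin, L. Santos, D. S. Petrov and H. P. Büchler, *Dimensional crossover for the beyond-mean-field correction in Bose gases*, arXiv:1806.01784.
6. C. W. J. Beenakker, *Phonon Scharnhorst effect: Acoustic analogue of the vacuum-fluctuation-boosted speed of light*, arXiv:2609.14155.
7. F. Canfora, P. Pais and L. Rosa, *Casimir Sign Reversal from Finite-Range Bogoliubov Fluctuations*, arXiv:2610.20897.
8. K. Jachymski and R. Ołdziejewski, *Nonuniversal beyond mean field properties of quasi-two-dimensional dipolar Bose gases*, arXiv:1806.03013.
9. P. Zin, M. Pylak, T. Wasak, K. Jachymski and Z. Idziaszek, *Quantum droplets in a dipolar Bose gas at a dimensional crossover*, arXiv:1911.02384.
10. M. Łebek and P. Jakubczyk, *Thermodynamic Casimir forces in strongly anisotropic systems within the $N\to\infty$ class*, SciPost Phys. Core **4**, 016 (2021).
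11. T. Lahaye, C. Menotti, L. Santos, M. Lewenstein and T. Pfau, Rep. Prog. Phys. **72**, 126401 (2009).
12. S. Biswas, J. K. Bhattacharjee, D. Majumder, K. Saha and N. Chakravarty, J. Phys. B **43**, 085305 (2010).
13. F. J. Headley, *Magnetic Dipole in a Cuboidal Superconducting Trap*, arXiv:2606.30808.
14. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VI.
15. P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. **46**, 705 (1997).
16. S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).
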